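\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions}{Conventions and prerequisites}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\overline P}
\newcommand{\Pt}{\widetilde P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F_2}
\newcommand{\barr}{{}^{\A}\overline{bar}_r{}^{\A}}
\newcommand{\pairing}{M(L_1)_{\A}\boxtimes\barr\boxtimes{}_{\A}\overline{M(L_0)}}

\begin{document}

\title[The pairing theorem for pillowcase homology]{A short proof of the pairing theorem\\ for pillowcase homology}
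\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotelskiy assigned an $A_\infty$ module to each unobstructed immersed curve in the pillowcase, and showed that a box tensor product of two such modules computes the Lagrangian Floer homology of the curves. We give a proof that needs neither the isotopy invariance of Floer homology nor a matching of discs with algebraic differentials. Both complexes split over pairs of lifts to the universal cover. On either side, the homology of a summand has dimension two if the lifts have a common period, and at most one otherwise. A mod $2$ intersection number then completes the comparison.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Pillowcase homology was introduced by Hedden, Herald and Kirk \cite{HHK14,HHK18} as a symplectic counterpart of singular instanton knot homology. A Conway sphere divides a knot into two tangles, their perturbed traceless character varieties give immersed curves in the pillowcase, and one takes the Lagrangian Floer homology of these curves. Kotelskiy \cite{Kot19} made the last step algebraic. He defined an algebra $\A$, an $A_\infty$ module $M(L)_\A$ for each curve $L$, and a type DD structure $\barr$ through which two modules can be paired.

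\subsection{Main result}
We give a new proof of the main theorem of \cite{Kot19}.

\begin{theorem*}[Kotelskiy]
For every admissible pair $(L_0,L_1)$ of unobstructed curves in the pillowcase $\P$ there is a homotopy equivalence
\[
CF_*(L_0,L_1)\simeq\pairing .
\]
\end{theorem*}

The curves may be arcs or circles, and the circles may be non-primitive or homotopic to each other.

The original proof first establishes that Floer homology is invariant under isotopy. This involves keeping an isotopy admissible and controlling the discs under each finger move. The curves are then moved into a special relative position, where the discs are localized and matched with the terms of the algebraic differential.

We use none of these steps. If the homology of a finite complex has dimension at most one, then it is determined by the parity of the number of generators. We split both complexes over pairs of lifts, and prove this bound for each summand in which the lifts have no common period. On the geometric side the bound comes from a triangular block of the differential. On the algebraic side it comes from the connectedness of the intersection of two paths in a tree. The remaining summands are two-dimensional in homology, by the same two tools. The only quantity carried along a homotopy is a mod $2$ intersection number, and the invariance of Floer homology becomes a consequence. Unlike the original argument, ours does not exhibit a position in which the two complexes are isomorphic.

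\subsection{Earlier work}
A special relative position also underlies the pairing theorems of Hanselman, Rasmussen and Watson \cite{HRW24}, of Zibrowius \cite{Zib20}, and of Kotelskiy, Watson and Zibrowius \cite{KWZ19}. See the survey \cite{Han26} for a recent instance.

The closest relatives of our algebraic computation are the zig-zag chains of bigons in \cite{Zib20}, and the description of morphisms over gentle algebras by overlaps of strings, due to Arnesen, Laking and Pauksztello \cite{ALP16}. Opper, Plamondon and Schroll \cite{OPS18} identified those morphisms with intersections of curves in minimal position, using lifts to the universal cover. Our graph $G$ is a fibre product in the sense of Stallings \cite{Sta83}.

The splitting of a Floer complex by homotopy classes is standard, and so are the answers in Lemmas~\ref{lem:plane} and~\ref{lem:cylinder}. They are usually derived from invariance, as in \cite{Flo88,Abo08,dSRS14}; our contribution there is the direct argument. Some of its ingredients have appeared before. Lunes between neighbouring intersection points are used in \cite{Die23}, discs are cut along preimages of the curves and constrained by an angle count in \cite{SW10}, and the extreme points of a circle in a cylinder are used in \cite[Section~4]{Abo08}.

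\begin{conventions}
As in \cite{Kot19}, complexes are ungraded and defined over $\F$. For $A_\infty$ modules, type DD structures and $\boxtimes$ see \cite{LOT15}. We recall from \cite{Kot19} the definitions that enter the statement. The one result of Floer theory we quote is $\partial^2=0$.
\end{conventions}

\section{Curves and their lifts: setup}

\subsection{Curves in the pillowcase}
The pillowcase $\P$ is an oriented sphere with four open discs removed, with one basepoint on each boundary circle. Its universal cover is denoted by $\Pt$.

A \emph{curve} is a smoothly immersed circle or arc whose self-intersections are transverse double points. It meets $\partial\P$ exactly in its endpoints, transversely and away from the basepoints. All curves are assumed \emph{unobstructed}: their lifts to $\Pt$ are embedded arcs or properly embedded lines. When a side of a disc or annulus is said to lie on a curve, it is required to factor through the domain of that curve.

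\begin{definition}
A pair $(L_0,L_1)$ is \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item the curves are transverse, and there are no triple points;
\item on each boundary circle, read from the basepoint in the positive direction, the endpoints of $L_0$ precede those of $L_1$;
\item no essential immersed annulus has one boundary circle on $L_0$ and the other on $L_1$.
\end{enumerate}
\end{definition}

\subsection{Classes}
The group $\pi_1(\P)$ acts on pairs $(\alpha,\beta)$, where $\alpha$ is a lift of $L_0$ and $\beta$ is a lift of $L_1$. We call an orbit a \emph{class}. The stabilizer of a lift of an arc is trivial, and that of a lift of a circle is infinite cyclic. Hence the stabilizer $H$ of $(\alpha,\beta)$ is trivial or infinite cyclic. In the second case we call the class \emph{periodic}. Homotopies of curves lift equivariantly, so they carry along the classes and their stabilizers.

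Assume (A1). Each preimage of a point of $L_0\cap L_1$ lies on exactly one pair of lifts, and so the point has a class. Let $n_c$ be the number of intersection points of class $c$, and put
\[
r(c)=\begin{cases}
2&\text{if $c$ is periodic,}\\
1&\text{if $c$ is not periodic and $n_c$ is odd,}\\
0&\text{if $c$ is not periodic and $n_c$ is even.}
\end{cases}
\]

\begin{lemma}\label{lem:parity}
Suppose two pairs satisfying \textup{(A1)} and \textup{(A2)} are homotopic, with endpoints staying on $\partial\P$ and avoiding the basepoints. Then they have the same numbers $r(c)$.
\end{lemma}

\begin{proof}
The endpoints move in intervals, so we may let them move at constant speed. By (A2), an endpoint of $L_0$ then never meets one of $L_1$. Keep the rest of the curves in the interior, and make the homotopy generic. The set $\{(s_0,s_1,t):L_0^t(s_0)=L_1^t(s_1)\}$ is then a compact $1$-manifold, whose boundary consists of the intersection points at $t=0$ and $t=1$. The class is constant on each of its components, so $n_c\bmod 2$ is preserved.
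\end{proof}

\section{Geometric pairing}

\subsection{Outline}
Let $\alpha,\beta$ be transverse curves in an oriented surface. A \emph{lune} from $x$ to $y$ is an orientation preserving immersed disc with two convex corners, at $x$ and $y$, with one side on $\alpha$ and the other on $\beta$. When the sides are travelled from $x$ to $y$, the disc lies to the left of the $\alpha$-side and to the right of the $\beta$-side. The complex $CF(\alpha,\beta)$ has basis $\alpha\cap\beta$, and the coefficient of $y$ in $\partial x$ counts lunes from $x$ to $y$ up to reparameterization. Its homology is $HF(\alpha,\beta)$.

\begin{fact}[{\cite[Lemma~2.11]{Abo08}}]
For two transverse properly embedded lines in the plane with finitely many intersection points, $\partial^2=0$.
\end{fact}

The lemma in \cite{Abo08} is stated over a Novikov ring. It specializes to $\F$ because the counts here are finite: the corners of a lune determine its boundary, hence its multiplicity over each region, and finitely many copies of regions can be glued in only finitely many ways.

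The goal of this section is the following computation.

\begin{proposition}\label{prop:geom}
For an admissible pair, $CF(L_0,L_1)$ is a direct sum of complexes indexed by the classes, and the summand of $c$ has homology of dimension $r(c)$.
\end{proposition}

We first treat embedded curves in the plane and in the cylinder, and then reduce to these cases.

\subsection{Two lines in the plane}

\begin{lemma}\label{lem:plane}
Let $\alpha,\beta$ be transverse properly embedded lines in the plane that meet in $n<\infty$ points. Then $HF(\alpha,\beta)$ is $\F$ if $n$ is odd, and $0$ if $n$ is even.
\end{lemma}

\begin{proof}
We may assume $n>0$. Since $\dim HF=n-2\operatorname{rk}\partial$, it suffices to show that $\operatorname{rk}\partial\ge m$, where $m=\lfloor n/2\rfloor$.

Choose oriented coordinates in which $\alpha$ is the horizontal axis and $\beta$ crosses it at right angles. The axis cuts $\beta$ into bounded arcs and two rays. After a rotation by $\pi$, if needed, at most one of the rays lies above the axis. Call the bounded arcs above the axis \emph{caps}. Each crossing is an end of exactly one piece above the axis, so there are $m$ caps. Denote their ends by $a_i<b_i$, numbered so that $a_1<\dots<a_m$. The half-disc under the $i$-th cap is a lune from $a_i$ to $b_i$.

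We claim that there is no other lune from $a_i$ to $b_j$ with $i\le j$. The corresponding $m\times m$ block of $\partial$ is then triangular with ones on the diagonal, which proves the lemma.

Let $u$ be a lune from $a_i$ to $b_j$ with $i\le j$. Its $\alpha$-side runs to the right, so near that side $u$ lies above the axis. The set $u^{-1}(\alpha)$ consists of the $\alpha$-side and of disjoint arcs with ends on the $\beta$-side. (It contains no circle, since a circle does not immerse in a line.) Cut the disc along these arcs, and let $Q$ be the piece containing the $\alpha$-side. Then $Q$ is a disc immersed in the upper half-plane. Its corners are right angles, and its sides are alternately intervals of $\alpha$ and whole caps.

The tangent to the boundary of an immersed disc turns by $2\pi$ in total. Applied to a half-disc, this shows that a cap turns by $\pi$ when travelled from its right end to its left end, and hence by $-\pi$ in the other direction. So a cap in $\partial Q$, together with its two corners, contributes $2\pi$ in the first case and $0$ in the second. Therefore exactly one side of $Q$ is a cap travelled from right to left.

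The side that follows the $\alpha$-side starts at the right end $b_j$, and the side that precedes it finishes at the left end $a_i$. Both are travelled from right to left, so they are the same side. Thus $i=j$ and $Q$ is the whole disc. Its boundary goes once around the $i$-th half-disc, so by degree $u$ is an embedding onto that half-disc.
\end{proof}

\subsection{Two circles in the cylinder}

\begin{lemma}\label{lem:cylinder}
Let $\alpha,\beta$ be transverse embedded essential circles in $S^1\times\mathbb R$ with $\alpha\cap\beta\neq\varnothing$. Then $\dim HF(\alpha,\beta)=2$.
\end{lemma}

\begin{proof}
We may take $\alpha=S^1\times\{0\}$. Orient $\beta$ so that the upper component of its complement is on its left. Pick a highest point $p_+$ and a lowest point $p_-$ of $\beta$; they lie on opposite sides of $\alpha$. They divide $\beta$ into an arc $\beta_0$ from $p_-$ to $p_+$ and an arc $\beta_1$ from $p_+$ to $p_-$. Let $V_k$ be the span of $\alpha\cap\beta_k$.

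An immersion is open on the interior, so a lune stays between the heights of $p_-$ and $p_+$. If its $\beta$-side passes through $p_+$, the lune therefore lies to the right of $\beta$ there, and the side, travelled from $x$ to $y$, runs forwards along $\beta$. Likewise, it can pass through $p_-$ only backwards. In both cases it goes from $\beta_0$ to $\beta_1$, so it makes at most one such passage. Hence
\[
CF(\alpha,\beta)=\operatorname{Cone}(f_++f_-\colon V_0\to V_1),
\]
where $f_\pm$ counts the lunes whose $\beta$-side passes through $p_\pm$, and the differentials of $V_0$ and $V_1$ count the others.

Consider four arcs: $\beta_0$, $\beta_1$, the circle $\beta$ cut open at $p_-$, and the circle $\beta$ cut open at $p_+$. Lift each of them to the plane. Attach a vertical ray going up at each end over $p_+$, and one going down at each end over $p_-$, and round the corners. We get four properly embedded lines, with no new intersections with the horizontal axis. Their Floer complexes with the axis are
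\[
V_0,\qquad V_1,\qquad\operatorname{Cone}(f_+),\qquad\operatorname{Cone}(f_-).
\]
The first two lines cross the axis an odd number of times, and the last two an even number of times. By Lemma~\ref{lem:plane}, $H_*(V_0)\cong H_*(V_1)\cong\F$, and both $f_+$ and $f_-$ induce the nonzero map. Their sum induces zero, so its cone has two-dimensional homology.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
Let $(\alpha,\beta)$ represent $c$, with stabilizer $H$. A point of class $c$ has a preimage in $\alpha\cap\beta$, unique up to $H$. Once this preimage is chosen, a lune starting at the point lifts uniquely, and the lift has its sides on $\alpha$ and $\beta$. Conversely, lunes project to lunes. So $\partial$ preserves classes, and the summand of $c$ is $CF(\alpha/H,\beta/H)$, computed in the interior of $\Pt/H$.

If $H$ is trivial, this surface is a plane, and Lemma~\ref{lem:plane} applies with $n=n_c$. Otherwise it is a cylinder, in which $\alpha/H$ and $\beta/H$ are embedded essential circles. If they were disjoint, the annulus between them would project to an annulus forbidden by (A3). So Lemma~\ref{lem:cylinder} applies.
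\end{proof}

\section{The algebra and the modules}

\subsection{Parameterization and algebra}
Six disjoint \emph{red arcs} $i_0,i_1,i_2,j_0,j_1,j_2$ cut $\P$ into four discs, the \emph{big domains}. Each big domain $B$ has one basepoint on its boundary. We order the other points of $\partial B$ by starting at the basepoint and going in the positive direction. In this order we meet red sides $e_1,\dots,e_k$, and $e_p$ is joined to $e_{p+1}$ by an interval $\gamma_p$ of $\partial\P$. In the notation of \cite{Kot19} these sequences are
\begin{gather*}
B_1\colon\ i_0\xrightarrow{\eta_1}i_1\xrightarrow{\xi_1}i_2\xrightarrow{\rho_2}j_2\xrightarrow{\xi_3}j_1\xrightarrow{\eta_3}j_0,\\
B_2\colon\ i_0\xrightarrow{\rho_0}j_0,\qquad
B_3\colon\ i_1\xrightarrow{\eta_2}j_1,\qquad
B_4\colon\ i_2\xrightarrow{\xi_2}j_2 .
\end{gather*}
A \emph{chord} is a positively oriented interval of $\partial\P$ that joins two ends of red arcs and avoids the basepoints. We call it \emph{short} if it has no red end in its interior, that is, if it is one of the $\gamma_p$. The algebra $\A$ has a basis made of the chords and of one idempotent for each red arc, and its product is concatenation.

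\subsection{The module of a curve}
To define $M(L)$, one moves $L$ into a \emph{nice} position, without taking its endpoints across basepoints. This means that $L$ is transverse to the red arcs and forms no lune with them, and that on each boundary circle its endpoints come after all the red ends.

The module $M(L)_\A$ is strictly unital, and has the intersections of $L$ with the red arcs as a basis. The coefficient of $x'$ in $m_{k+1}(x,a_1,\dots,a_k)$ counts immersed discs with convex corners whose oriented boundary goes from $x$ to $x'$ alternately along red arcs and along the chords $a_1,\dots,a_k$, and returns along $L$. In particular $m_1=0$. The dual module ${}_\A\overline{M(L)}$ has the dual basis and the transposed actions.

The red arcs cut a nice curve into \emph{segments}. A segment is embedded, since its lifts are. Its two ends cannot lie on the same red side, since it would then cut off a lune.

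\begin{lemma}\label{lem:short}
The actions on $M(L)$ by sequences of short chords consist of one term
$x\otimes\gamma_p\otimes\dots\otimes\gamma_{q-1}\mapsto x'$
for each segment with ends $x\in e_p$ and $x'\in e_q$, where $p<q$.
\end{lemma}

\begin{proof}
Take a disc that contributes to such an action. A preimage of a red arc running through its interior cannot end inside a chord, because the chords are short. It cannot have both ends on $L$ either, because it would cut off a lune. So the disc lies in one big domain, and its side on $L$ is a segment. As the rest of its boundary avoids the basepoint, it is the part of that domain which the segment separates from the basepoint. Conversely, each segment with two red ends gives such a disc.
\end{proof}

\section{Algebraic pairing}

\subsection{The DD bimodule}
The bimodule $\barr$ has a generator $b(e)$ for each red arc $e$, and a generator $b_B(p,q)$ for each big domain $B$ and each pair $p>q$ of indices of its red sides. The latter has left idempotent $e_p$ and right idempotent $e_q$, and is written $b(-\gamma_{p-1},\dots,-\gamma_q)$ in \cite{Kot19}. The structure map is
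\begin{equation}\label{eq:delta}
\delta^1 b_B(p,q)=\gamma_p\otimes b_B(p+1,q)\otimes1+1\otimes b_B(p,q-1)\otimes\gamma_{q-1},
\end{equation}
where terms with an index out of range are dropped. To get $\delta^1b(e)$, take $p=q$ in this formula and sum over the two sides of $e$. This accounts for the $24$ generators and $36$ arrows listed in \cite{Kot19}.

\begin{proposition}\label{prop:alg}
For an admissible pair, $\pairing$ is a direct sum of complexes indexed by the classes, and the summand of $c$ has homology of dimension $r(c)$.
\end{proposition}

For the proof we replace the curves by the nice representatives that define their modules. Moving each of them by an ambient isotopy that preserves the red arcs and the basepoints, we arrange that (A1) and (A2) hold and that no point of $L_0\cap L_1$ is on a red arc. The modules are unchanged, and so are the numbers $r(c)$, by Lemma~\ref{lem:parity}. Condition (A3) will not be needed.

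\subsection{Squares}
Take a segment of $L_1$ with ends $x_1<x_2$ and a segment of $L_0$ with ends $y_1<y_2$, lying in the same big domain. To this pair we attach the \emph{square}
\[
\begin{array}{ccc}
(x_1,y_2)&\longrightarrow&(x_2,y_2)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
(x_1,y_1)&\longrightarrow&(x_2,y_1).
\end{array}
\]
Call an entry $(x,y)$ \emph{level} if $x$ and $y$ lie on the same red side, and \emph{strict} if it is not level and $x>y$. Squares have three properties.
\begin{enumerate}[label=(S\arabic*)]
\item An arrow that starts at a level or strict entry ends at a strict entry.
\item There are at most two level entries. If there are two, they are $(x_1,y_1)$ and $(x_2,y_2)$, and the only strict entry is $(x_2,y_1)$.
\item A set of entries closed under outgoing arrows spans a complex whose homology is $\F$ if the set has odd size, and $0$ if it has even size.
\end{enumerate}
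The first two hold because no segment has both ends on one red side. For the third, such sets of size $0,1,2,3,4$ have differentials of rank $0,0,1,1,2$.

Every level entry occurs twice, once for each side of its red arc. Let $C$ be spanned by the strict and level entries of all the squares, with these two occurrences identified. Let the differential of a generator be the sum of the targets of all arrows leaving it. By (S1), $C$ is a complex.

Let $E$ be spanned by the entries $(x,y)$ in which $x$ is an endpoint of $L_1$. By niceness and (A2), all such entries are strict. They form a subcomplex, which is acyclic because it is the cone of the isomorphism given by the vertical arrows.

\begin{lemma}\label{lem:model}
The complex $\pairing$ is isomorphic to $C/E$.
\end{lemma}

\begin{proof}
If $y$ is an endpoint of $L_0$ and $x$ is on a red side, then $x<y$, and $(x,y)$ is neither strict nor level. So in each generator of $C/E$ both points are on red sides. Send a level entry on $e$ to $x\boxtimes b(e)\boxtimes y^*$. Send a strict entry in $B$ with $x\in e_p$ and $y\in e_q$ to $x\boxtimes b_B(p,q)\boxtimes y^*$. This is a bijection of bases, since a point of a curve on a side of $B$ is an end of exactly one segment in $B$.

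The differential of the box tensor product iterates \eqref{eq:delta} and feeds the outputs to the modules. By strict unitality, a contributing string consists either only of terms of the first kind, or only of terms of the second kind. A string of the first kind feeds $\gamma_p,\gamma_{p+1},\dots$ to $x$. By Lemma~\ref{lem:short} it contributes exactly when it moves $x$ from the earlier end of a segment to the later end. These are the horizontal arrows. Dually, a string of the second kind moves $y$ from the later end of a segment to the earlier end. These are the vertical arrows.
\end{proof}

\subsection{The homology}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Let $G$ be the graph whose vertices are the squares, with one edge for each level generator, joining the squares in which it occurs. A square has a class: lift its big domain, and take the lifts of $L_0$ and $L_1$ that contain the two lifted segments. Adjacent squares have the same class. Hence $G$, $C$ and $E$ split into parts $G_c$, $C_c$ and $E_c$. By Lemma~\ref{lem:model} and the acyclicity of $E$, we have to show that $\dim H_*(C_c)=r(c)$. We do this in three steps.

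\medskip\noindent\textbf{(1) Reduction to the graph.}
Call a vertex $v$ \emph{even} or \emph{odd} according to the number of its strict entries, and let $S_v$ be their span. By (S1), the sum of the $S_v$ over the vertices of $G_c$ is a subcomplex of $C_c$. The quotient has the edges of $G_c$ as a basis, and has zero differential.

By (S3), $H_*(S_v)$ is $\F$ for odd $v$ and $0$ for even $v$. If $v$ is odd, then adding any one level entry to $S_v$ gives an acyclic complex, again by (S3). So the connecting homomorphism sends each edge to the sum of its odd endpoints. This is a relative cellular boundary map, and therefore
\begin{equation}\label{eq:graph}
H_*(C_c)\cong H_*(G_c,\{\text{even vertices}\};\F).
\end{equation}
Note that vertices of valence two are odd, by (S2).

\medskip\noindent\textbf{(2) The shape of the graph.}
The lifted big domains and red arcs are the vertices and edges of a tree, on which $\pi_1(\P)$ acts freely. Let $(\alpha,\beta)$ represent $c$, with stabilizer $H$. No segment returns to the side it came from, so $\alpha$ and $\beta$ trace paths without backtracking in this tree. By construction, $G_c$ is the intersection of these two paths, divided by $H$.

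If $c$ is periodic, both paths are the axis of a generator of $H$. Then $G_c$ is a circle, all its vertices are odd, and \eqref{eq:graph} has dimension $2$, as required.

If $c$ is not periodic, the finite graph $G_c$ is an interval, a point, or empty. An interval can have even vertices only at its ends, so \eqref{eq:graph} has dimension at most $1$. It remains to check that $\dim C_c\equiv n_c\pmod 2$.

\medskip\noindent\textbf{(3) Parity.}
Two segments in a disc cross an odd number of times exactly when their ends alternate. This happens exactly when an odd number of the four entries of their square satisfy $x>y$. Add up these counts over the squares of class $c$. Each strict generator is counted once. Each level generator is also counted once, because the two sides of a red arc order its points in opposite ways. Thus $n_c\equiv\dim C_c\pmod 2$.
\end{proof}

\section{The two pairings agree}

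\begin{theorem}
For every admissible pair $(L_0,L_1)$ of unobstructed curves in $\P$ there is a homotopy equivalence
\[
CF_*(L_0,L_1)\simeq\pairing
\]
that respects the splitting into classes. The homology of either complex has dimension $\sum_c r(c)$.
\end{theorem}

\begin{proof}
A complex over a field is homotopy equivalent to its homology. By Propositions~\ref{prop:geom} and~\ref{prop:alg}, the two summands of class $c$ are both homotopy equivalent to $\F^{\,r(c)}$ with zero differential.
\end{proof}

\begin{remark}
Proposition~\ref{prop:geom} and Lemma~\ref{lem:parity} also show that two admissible pairs have isomorphic Floer homology whenever they are homotopic as in that lemma.
\end{remark}

\begin{example}[The trefoil]
Take $L_0=L^\natural$ and $L_1=L_{T(2,3)}$ from \cite{Kot19}. Record a segment by the indices of the sides it joins, with $\infty$ for an endpoint. The curve $L^\natural$ has the segments $\{1,3\},\{2,4\},\{5,6\}$ in $B_1$, and one segment $\{1,2\}$ in each other big domain. The arc $L_{T(2,3)}$ has $\{1,5\},\{2,5\}$ in $B_1$, then $\{1,\infty\}$ in $B_2$, and $\{1,2\},\{2,\infty\}$ in $B_3$. With each vertex labelled by its number of strict entries, the components of $G$ are
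\[
2\text{ --- }2,\qquad 0\text{ --- }1\text{ --- }2,\qquad 0\text{ --- }3,\qquad 2,\qquad 3 .
\]
By \eqref{eq:graph} they contribute $1,1,0,0,1$. So the pillowcase homology has dimension three, in agreement with the computer calculation in \cite{Kot19}.
\end{example}

\begin{thebibliography}{dSRS14}

\bibitem[Abo08]{Abo08} M.~Abouzaid, \emph{On the Fukaya categories of higher genus surfaces}, Adv. Math. 217 (2008). arXiv:math/0606598.

\bibitem[ALP16]{ALP16} K.~K.~Arnesen, R.~Laking and D.~Pauksztello, \emph{Morphisms between indecomposable complexes in the bounded derived category of a gentle algebra}, J. Algebra 467 (2016). arXiv:1411.7644.

\bibitem[dSRS14]{dSRS14} V.~de Silva, J.~Robbin and D.~Salamon, \emph{Combinatorial Floer homology}, Mem. Amer. Math. Soc. 230 (2014). arXiv:1205.0533.

\bibitem[Die23]{Die23} P.~Dietzsch, \emph{Bounding the Lagrangian Hofer metric via barcodes}. arXiv:2304.05628.

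\bibitem[Flo88]{Flo88} A.~Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. 28 (1988).

\bibitem[Han26]{Han26} J.~Hanselman, \emph{A curve-based survey of knot Floer homology and concordance invariants}. arXiv:2609.17739.

\bibitem[HRW24]{HRW24} J.~Hanselman, J.~Rasmussen and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024). arXiv:1604.03466.

\bibitem[HHK14]{HHK14} M.~Hedden, C.~Herald and P.~Kirk, \emph{The pillowcase and perturbations of traceless representations of knot groups}, Geom. Topol. 18 (2014).

\bibitem[HHK18]{HHK18} M.~Hedden, C.~Herald and P.~Kirk, \emph{The pillowcase and traceless representations of knot groups II: a Lagrangian--Floer theory in the pillowcase}, J. Symplectic Geom. 16 (2018). arXiv:1501.00028.

\bibitem[Kot19]{Kot19} A.~Kotelskiy, \emph{Bordered theory for pillowcase homology}, Math. Res. Lett. 26 (2019). arXiv:1707.07481.

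\bibitem[KWZ19]{KWZ19} A.~Kotelskiy, L.~Watson and C.~Zibrowius, \emph{Immersed curves in Khovanov homology}. arXiv:1910.14584.

\bibitem[LOT15]{LOT15} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bimodules in bordered Heegaard Floer homology}, Geom. Topol. 19 (2015).

\bibitem[OPS18]{OPS18} S.~Opper, P.-G.~Plamondon and S.~Schroll, \emph{A geometric model for the derived category of gentle algebras}. arXiv:1801.09659.

\bibitem[SW10]{SW10} S.~Sarkar and J.~Wang, \emph{An algorithm for computing some Heegaard Floer homologies}, Ann. of Math. 171 (2010). arXiv:math/0607777.

\bibitem[Sta83]{Sta83} J.~Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).

\bibitem[Zib20]{Zib20} C.~Zibrowius, \emph{Peculiar modules for 4-ended tangles}, J. Topol. 13 (2020). arXiv:1712.05050.

\end{thebibliography}

\end{document}
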